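# A short proof of smooth rigidity for piecewise rank one manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyễn Phan proved that every self homotopy equivalence of a piecewise rank one locally symmetric manifold of dimension at least 3, with p-affine gluing, is homotopic to a diffeomorphism. We give a short proof that treats all types of pieces at once. Beyond Mostow–Prasad rigidity, it uses one dimension count, one exact sequence in homology and one explicit isotopy. It also applies to homotopy equivalences between different manifolds, and to a larger class of gluing maps.

## 1. Introduction

Let $X$ be a symmetric space of noncompact type and dimension $n\ge 3$. Let $\Gamma<\operatorname{Isom}(X)$ be a torsion-free, irreducible, nonuniform lattice. Assume that $X$ has rank one or that $\Gamma$ is arithmetic of $\mathbb Q$-rank one. Cutting off the cusps of $\Gamma\backslash X$ along horospheres leaves a compact manifold with boundary, called a *piece*.

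A *piecewise rank one manifold* [N1] is a connected manifold obtained from finitely or countably many pieces by gluing some of their boundary components in pairs. The two components in a pair may belong to the same piece.

Each boundary component is covered by a horosphere $\Sigma$, on which a parabolic group $P$ acts transitively. A gluing map is *p-affine* if it is induced by a Lie group isomorphism $\varphi:P\to P'$. This means that it has a lift $h:\Sigma\to\Sigma'$ with $h(px)=\varphi(p)h(x)$. One may take $P$ to be the stabilizer of $\Sigma$. One may also take it to be the full stabilizer of the centre of $\Sigma$, identifying $\Sigma$ with the set of geodesics ending there. With either convention, p-affine maps belong to the class of *admissible* maps defined in Section 5.

**Theorem.** *Let $M$ and $M'$ be piecewise rank one manifolds of dimension $n\ge3$ whose gluing maps are p-affine, or more generally admissible. Then every homotopy equivalence $M\to M'$ is homotopic to a diffeomorphism.*

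The manifolds need not be compact or orientable. The homotopy equivalence need not be proper or respect the boundary.

### Previous results

The case $M=M'$ with p-affine gluing is the main theorem of Nguyễn Phan [N1, Theorem 1]. For real rank one, that paper relies on the earlier paper [N2], which treats two manifolds built from finitely many negatively curved pieces by affine gluing. Ontaneda [O] had treated doubles of real hyperbolic manifolds.

Frigerio, Lafont and Sisto [FLS] prove smooth rigidity for high-dimensional graph manifolds. Kuzmin [K] and Contreras Peruyero [CP] study quasi-isometric rigidity for negatively curved pieces, and [N3] studies gluings by reflections in higher $\mathbb Q$-rank. By Aravinda and Farrell [AF], the theorem needs some hypothesis on the gluing.

### What is new

We keep the outline of [N1, N2]: recognize the cusp groups, recognize the pieces, apply Mostow–Prasad rigidity, and interpolate. We replace the three steps other than Mostow–Prasad rigidity.

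1. **Cusp groups.** The proof in [N1] distinguishes types of pieces and then types of actions on a tree. It uses property (T), the normal subgroup theorem, and solvable subgroups that are not virtually abelian. From it we borrow the use of a normal abelian subgroup, its minimal set, and cohomological dimension. Our observation is that the relevant submanifolds have codimension at least *two*. A single count on the Bass–Serre tree then suffices.
2. **Pieces.** The quasi-isometry and coarse separation argument of [N1, N2] is replaced by the fact that the boundary of a piece is null-homologous. This kind of covering space argument is familiar from 3-manifold topology. It needs no compactness of $M$.
3. **Interpolation.** The root space computation of the centre of a parabolic group in [N1], and the computation in two-step nilpotent groups in [N2], are replaced by formula (3) below.

In higher rank one could shorten [N1] by quoting Margulis's theorem that these lattices fix a point in every tree action [Ma]. That theorem fails in real rank one, and we do not use it. We use no result of [N1] or [N2]. The only rigidity theorem we quote is Mostow–Prasad rigidity, which concerns a single piece.

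## 2. Standard facts and notation

A *subspace* of $X$ means a nonempty, connected, complete, totally geodesic submanifold. It is diffeomorphic to a Euclidean space.

**(A) Horospherical coordinates** [E, Ch. 2; BJ, §I.1]. Let $\sigma$ be a geodesic line and $\Sigma$ a horosphere centred at $\xi=\sigma(+\infty)$. Let $V$, in the Lie algebra $\mathfrak g$ of $\operatorname{Isom}(X)$, generate the transvections along $\sigma$. Split
$$\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$$
according to the sign of the eigenvalues of $\operatorname{ad}V$. The stabilizer of $\xi$ has Lie algebra $\mathfrak l\oplus\mathfrak n$. The algebra $\mathfrak l$ is reductive, its centre acts semisimply on $\mathfrak g$, and the $\mathfrak l$-modules $\mathfrak n$ and $\mathfrak n^-$ are dual. The group $N=\exp\mathfrak n$ is nontrivial, simply connected and nilpotent, and depends only on $\xi$.

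The lines parallel to $\sigma$ fill a subspace $F=\mathbb R\times E$, where $E=F\cap\Sigma$. The map
$$N\times E\to\Sigma,\qquad (u,y)\mapsto uy$$
is a diffeomorphism. In particular $\operatorname{codim}F=\dim N$. Another line ending at $\xi$ gives a translate $uE$ in place of $E$.

We have $E=\mathbb R^k\times E_1$, with $E_1$ of noncompact type or a point. The connected group with Lie algebra $\mathfrak l$ acts on $E=F/\mathbb R$ with image $\mathbb R^k\times\operatorname{Isom}^0(E_1)$.

**(B) Cusps** [GR; P; BJ, Part III]. A piece is a compact quotient $\Gamma\backslash\Omega$, where $\Omega$ is the complement of a $\Gamma$-invariant family of open horoballs with disjoint closures. We call the boundary horospheres *walls*. There are at least two, by cocompactness. The stabilizer $C<\Gamma$ of a wall acts cocompactly on it, and $C\cap N$ is a lattice in $N$. The centres of the walls do not depend on the truncation: they are the endpoints of the rays that project to distance-minimizing rays in $\Gamma\backslash X$.

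By irreducibility, $\Gamma\cap\operatorname{Isom}^0(X)$ projects injectively to every nontrivial factor of $\operatorname{Isom}^0(X)$ [R, Ch. V].

**(C) Mostow–Prasad rigidity** [Mo; P]. Give each $X$ the metric $-\mathrm{Ric}$. Then every isomorphism $\Gamma\to\Gamma'$ between lattices as above is induced by an equivariant isometry $X\to X'$.

This normalization only rescales the de Rham factors. It does not change the geodesics, the horospheres or their coordinates $N\times E$. So it affects neither the pieces nor admissibility.

**(D) Isometries** [BH, II.6, II.7.1]. The displacement function $d_\gamma(x)=d(x,\gamma x)$ is convex. An isometry $\gamma$ is *semisimple* if $d_\gamma$ attains its infimum, and *parabolic* otherwise. If $1\neq\gamma\in\Gamma$ is semisimple, its minimal set $\operatorname{Min}(\gamma)$ is a subspace, filled by the mutually parallel axes of $\gamma$. If $A<\Gamma$ is a finitely generated abelian group of semisimple elements, then $\operatorname{Min}(A)=\bigcap_{a\in A}\operatorname{Min}(a)$ is a subspace invariant under the normalizer of $A$.

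**(E) Dimension and trees** [Br, Ch. VIII; S, I.6.5]. A group acting freely and properly on $\mathbb R^k$ has cohomological dimension $\operatorname{cd}\le k$, with equality if the action is cocompact. If $H$ acts on a tree without inversions, then
$$\operatorname{cd}H\le\sup\{\operatorname{cd}H_v,\ \operatorname{cd}H_e+1\},\tag{1}$$
where $H_v$ and $H_e$ run over the vertex and edge stabilizers. A finitely generated abelian group acting in this way either fixes a vertex or has a unique invariant line.

**Chambers and walls.** Let $M$ be a piecewise rank one manifold and $\pi=\pi_1M$. The universal cover $\widetilde M$ is a union of copies of the spaces $\Omega$, called *chambers*, glued along walls. The chambers and the interior walls are the vertices and edges of the Bass–Serre tree $T$, on which $\pi$ acts without inversions. Unglued boundary horospheres also count as walls. Chambers and walls are contractible, and hence so is $\widetilde M$.

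For a chamber $v$, write $X_v\supset v$ for its symmetric space and $\Gamma_v<\pi$ for its stabilizer. Write $C_w<\pi$ for the stabilizer of a wall $w$.

Fix an isomorphism $\phi:\pi\to\pi'=\pi_1M'$. In Sections 3 and 4 the gluing maps may be arbitrary homeomorphisms.

## 3. Isomorphisms preserve walls

**Lemma 1.** *Let $\Gamma\backslash\Omega$ be a piece.*

*(a) The geodesics joining the centres of two distinct walls fill a subspace of dimension at most $n-2$.*

*(b) If $1\ne\gamma\in\Gamma$ is semisimple, then $\dim\operatorname{Min}(\gamma)\le n-2$.*

*(c) If $\gamma\in\Gamma$ is parabolic, it preserves exactly one wall of $\Omega$.*

*Proof.* We prove (a) and (b) together. In (a), the two centres lie in the boundary of a common flat, as any two points at infinity do. The two horoballs meet this flat in disjoint half-spaces. Hence the centres are opposite in the flat and are joined by a line $\sigma$. (This remark is from [N1, §2.3].) In (b), let $\sigma$ be an axis of $\gamma$.

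In both cases the set in question is a subspace of the parallel set $F$ of $\sigma$. Suppose its dimension exceeds $n-2$. By (A), it equals $F$ and $\dim\mathfrak n=1$. Then $\mathfrak n^-\oplus[\mathfrak n^-,\mathfrak n]\oplus\mathfrak n$ is an ideal of $\mathfrak g$ of dimension at most 3, hence isomorphic to $\mathfrak{sl}_2(\mathbb R)$. It contains $V$, because the complementary ideal lies in $\mathfrak l$ and so commutes with $V$. Thus
$$X=\mathbb H^2\times E,\qquad F=\sigma\times E,\qquad \dim E=n-2>0.$$
In case (a), the nontrivial group $\Gamma\cap N$ acts trivially on the factor $E$. In case (b), so does a nontrivial power of $\gamma$ lying in $\operatorname{Isom}^0(X)$. Both contradict irreducibility.

(c) Choose a compact set $K$ with $\Gamma K=\Omega$. The values of $d_\gamma$ on $\Omega$ are the displacements of points of $K$ by conjugates of $\gamma$. Only finitely many elements of $\Gamma$ move some point of $K$ by less than a given distance. So $d_\gamma$ attains a minimum $\mu$ on $\Omega$.

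Since $\gamma$ is parabolic, the convex set $U=\{d_\gamma<\mu\}$ is nonempty. It misses $\Omega$, so it lies in one of the removed horoballs. As $\gamma U=U$, that horoball is $\gamma$-invariant. Conversely, if $\gamma$ preserves a closed horoball $B$, then nearest point projection to $B$ does not increase $d_\gamma$. So $B$ meets $U$. This proves uniqueness. ∎

**Lemma 2.** *A finite-index subgroup $D<C_w$ preserves no wall of $\widetilde M$ other than $w$, and no chamber that does not contain $w$.*

*Proof.* Otherwise $D$ preserves every chamber and wall on the path in the tree from $w$ to that wall or chamber. It therefore preserves two distinct walls of one chamber. Lemma 1(a) gives $\operatorname{cd}D\le n-2$. But $D$ acts cocompactly on $w\cong\mathbb R^{n-1}$. ∎

**Proposition 3.** *Suppose that $H<\pi$ has $\operatorname{cd}H\ge n-1$ and has a nontrivial, finitely generated, abelian normal subgroup $A$. Then $H$ preserves a wall.*

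*Proof.* Call a nonempty $H$-invariant subtree $T_0\subset T$ *thin* if each vertex $v$ of $T_0$ has an $H_v$-invariant subspace $Z_v\subset X_v$ such that

- $\dim Z_v\le n-2$, and
- for each edge $w$ of $T_0$ at $v$, the centre of $w$ lies in the ideal boundary of $Z_v$.

In that case $H_v$ acts freely and properly on $Z_v$. Likewise $H_w$ acts freely and properly on $Z_v\cap w$. This is a horosphere of $Z_v$, hence diffeomorphic to a Euclidean space of dimension at most $n-3$. So (1) gives $\operatorname{cd}H\le n-2$. Therefore *there is no thin subtree*.

If $A$ fixed no vertex, its unique invariant line would be $H$-invariant, and thin by Lemma 1(a). So the fixed subtree $T^A$ is nonempty. It is $H$-invariant.

Call a vertex $v$ of $T^A$ *parabolic* if some element of $A$ is parabolic on $X_v$. By Lemma 1(c) and commutativity, $A$ then preserves exactly one wall of $v$. In particular $v$ has valence at most one in $T^A$. So the nonparabolic vertices, if there are any, span an $H$-invariant subtree.

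That subtree would be thin, with $Z_v=\operatorname{Min}(A)\subset X_v$. The first condition is Lemma 1(b). For the second, suppose $A$ preserves $w$, and take a ray from a point of $Z_v$ to the centre of $w$. Each $d_a$ with $a\in A$ is convex and bounded on this ray, hence nonincreasing. So the ray stays in $Z_v$.

Hence all vertices of $T^A$ are parabolic, and $T^A$ is a single vertex or a single edge. In either case $A$ preserves exactly one wall of $\widetilde M$. Since $H$ normalizes $A$, it preserves that wall. ∎

**Corollary 4.** *There is a $\phi$-equivariant bijection $w\mapsto w'$ from the walls of $\widetilde M$ to those of $\widetilde M'$ such that $\phi(C_w)=C_{w'}$.*

*Proof.* We have $\operatorname{cd}C_w=n-1$. The centre of the nilpotent lattice $C_w\cap N$ is nontrivial, finitely generated and normal in $C_w$. So Proposition 3 gives $\phi(C_w)\le C_{w'}$ for some wall $w'$. In the same way $\phi^{-1}(C_{w'})\le C_{w''}$ for some wall $w''$. Lemma 2 gives $w''=w$, so $\phi(C_w)=C_{w'}$. By Lemma 2 a wall is determined by its stabilizer, so this correspondence is bijective and equivariant. ∎

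## 4. Isomorphisms preserve chambers

**Proposition 5.** *There is a $\phi$-equivariant bijection $v\mapsto v'$ of chambers such that $w$ is a wall of $v$ if and only if $w'$ is a wall of $v'$. In particular $\phi(\Gamma_v)=\Gamma_{v'}$.*

*Proof.* Homology has coefficients in $\mathbb Z/2$. For a subgroup $G<\pi$, put $M_G=G\backslash\widetilde M$, and let $W_G\subset M_G$ be the image of the union of the walls. Since $\widetilde M$ and the walls are contractible, the map $H_{n-1}(W_G)\to H_{n-1}(M_G)$ is the map
$$j_G:\ \bigoplus_{w \bmod G}H_{n-1}(G\cap C_w)\longrightarrow H_{n-1}(G)$$
induced by the inclusions of groups. By Corollary 4, $\phi$ identifies $j_G$ with the corresponding map $j_{G'}$ for $M'$, where $G'=\phi(G)$.

Take $G=\Gamma_v$. The compact piece $G\backslash v$ is embedded in $M_G$, and its boundary is a nonzero element of $\ker j_G$. Hence $\ker j_{G'}\ne0$. The exact sequence of the pair and excision give
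$$0\ne H_n(M'_{G'},W_{G'})=\bigoplus_Q H_n(Q,\partial Q).$$
Here $Q$ runs over the components of $M'_{G'}$ cut open along its walls. A connected noncompact $n$-manifold has $H_n(Q,\partial Q)=0$, so some $Q$ is compact. In other words, there is a chamber $v'$ such that $\phi(\Gamma_v)\cap\Gamma_{v'}$ has finite index in $\Gamma_{v'}$.

If $w'$ is a wall of $v'$, it follows that $\Gamma_v\cap C_w$ has finite index in $C_w$. By Lemma 2, $w$ is a wall of $v$. The same argument applied to $\phi^{-1}$ and $v'$ gives a chamber $v''$ of $\widetilde M$ with
$$w\subset v''\ \Longrightarrow\ w'\subset v'\ \Longrightarrow\ w\subset v.$$
A chamber has at least two walls, and distinct chambers share at most one. So $v''=v$, and both implications are equivalences. Since a chamber is determined by its walls, $v\mapsto v'$ is well defined and equivariant. By symmetry it is bijective. ∎

## 5. The gluing maps

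Call a diffeomorphism $h:\Sigma\to\Sigma'$ between horospheres *admissible* if

- there is a Lie group isomorphism $\alpha:N\to N'$ with $h(ux)=\alpha(u)h(x)$ for all $u\in N$ and $x\in\Sigma$, and
- the induced map $\tau$ from $N\backslash\Sigma=E$ to $N'\backslash\Sigma'=E'$ is affine, that is, it takes constant speed geodesics to constant speed geodesics.

In the coordinates (A) this says
$$h(u,y)=\bigl(\alpha(u)\,a(y),\ \tau(y)\bigr),\tag{2}$$
where $a:E\to N'$ is an arbitrary smooth map. A gluing map is admissible if its lifts are.

Admissible maps are closed under composition and inversion. They include restrictions of isometries $X\to X'$, and projections along normal geodesics between concentric horospheres. In real rank one $E$ is a point, and the admissible maps are exactly the affine maps of nilpotent groups used for gluing in [N2].

**Lemma 6.** *Every p-affine map is admissible.*

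*Proof.* Under either convention, $P$ has Lie algebra $\mathfrak m\oplus\mathfrak n$, where $\mathfrak l=\mathfrak m$ or $\mathfrak l=\mathbb RV\oplus\mathfrak m$. Its radical is $\mathfrak z\oplus\mathfrak n$, where $\mathfrak z$ is the centre of $\mathfrak m$. An element of $\mathfrak z$ lying in the nilradical acts on $\mathfrak n$ both nilpotently and semisimply, hence trivially. It then acts trivially on $\mathfrak n^-$ as well as on $\mathfrak l$, so it is zero. Thus $N$ is the nilradical of $P$, and $\varphi(N)=N'$.

The induced map $\tau$ conjugates the image of $P^0$ in $\operatorname{Isom}(E)$ to the corresponding group for $E'$. By (A), this image is $\mathbb R^k\times\operatorname{Isom}^0(E_1)$. Its action determines the geodesics: those through $y$ are the curves $\exp(tW)y$ with $W$ orthogonal, for the Killing form of this group, to the isotropy algebra of $y$. So $\tau$ is affine. ∎

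**Lemma 7.** *Let $\Sigma$ be a wall with stabilizer $C$. An admissible map $h:\Sigma\to\Sigma$ that commutes with $C$ is smoothly isotopic to the identity through diffeomorphisms that commute with $C$.*

*Proof.* Write $h$ as in (2). The automorphism $\alpha$ fixes the lattice $C\cap N$ pointwise, and the logarithms of this lattice span $\mathfrak n$. So $\alpha=\mathrm{id}$, and $h$ commutes with $N$.

By (A), each $c\in C$ takes $E$ to a translate $u_cE$ with $u_c\in N$. The isometry $m=u_c^{-1}c$ preserves $E$ and acts by $m(u,y)=(mum^{-1},my)$. It commutes with $h$, which means that
$$a(my)=m\,a(y)\,m^{-1},\qquad \tau(my)=m\,\tau(y).$$

In particular $\tau$ commutes with the cocompact isometric action of $C$ on $N\backslash\Sigma=E$. So it has bounded displacement. For each geodesic line $\sigma$ in $E$, the geodesics $\sigma$ and $\tau\sigma$ therefore have equal speeds, and the convex function $d(\sigma(s),\tau\sigma(s))$ is constant. Thus $\tau$ is an isometry with constant displacement. It is therefore a translation of the Euclidean factor of $E$ [BH, II.6.15].

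Let $\tau_t$ be the translation by $t$ times the same vector. The point $\tau_t(y)$ lies a fraction $t$ of the way from $y$ to $\tau(y)$, so $\tau_t$ commutes with every $m$. Put
$$h_t(u,y)=\bigl(u\exp(t\log a(y)),\ \tau_t(y)\bigr),\qquad 0\le t\le1.\tag{3}$$
This is a smooth family of diffeomorphisms from the identity to $h$. Each $h_t$ commutes with $N$ and with every $m$, hence with $C$. ∎

## 6. Proof of the theorem

By Lemma 6 we may assume that the gluing maps are admissible. Let $\phi$ be induced by the given homotopy equivalence. Since $M'$ is aspherical, it suffices to construct a $\phi$-equivariant diffeomorphism $\widetilde M\to\widetilde M'$.

In both manifolds, thicken every interior wall $w$ to a collar $w\times[0,1]$, attached smoothly using normal coordinates in the chambers. This does not change the diffeomorphism types. We define the map on one chamber or collar in each $\pi$-orbit and extend equivariantly.

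*Chambers.* By Proposition 5 and (C), there is an isometry $g_v:X_v\to X_{v'}$ that is equivariant for $\phi|_{\Gamma_v}$. By (B), it takes the centre of each wall $w$ of $v$ to the centre of a wall of $v'$. That wall is invariant under $\phi(C_w)=C_{w'}$, so it is $w'$ by Lemma 2.

Thus $g_v(v)$ and $v'$ differ only in the depths at which the finitely many cusps of $\Gamma_{v'}\backslash X_{v'}$ are cut off. Identify both with a common deeper truncation by stretching boundary collars along normal geodesics, by a shift near the boundary. This gives an equivariant diffeomorphism $f_v:v\to v'$ that is a product in normal coordinates near each wall. Its restriction to $w$ is $g_v$ followed by a projection between concentric horospheres, so it is admissible.

*Collars.* Let $w$ separate the chambers $v_0$ and $v_1$. Identify the two sides of $w$, and those of $w'$, by the gluing maps. These are admissible, so $f_{v_0}$ and $f_{v_1}$ restrict to admissible maps $k_0,k_1:w\to w'$. Both are equivariant for the same isomorphism $\phi|_{C_w}$. Hence $h=k_0^{-1}k_1$ is admissible and commutes with $C_w$.

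Take the isotopy $h_t$ of Lemma 7, reparametrized to be constant near $t=0$ and $t=1$. Define
$$w\times[0,1]\to w'\times[0,1],\qquad (x,t)\mapsto\bigl(k_0h_t(x),\,t\bigr).$$
This equivariant diffeomorphism joins $f_{v_0}$ smoothly to $f_{v_1}$.

By Corollary 4 and Proposition 5, these maps match the chambers and collars of $\widetilde M$ bijectively with those of $\widetilde M'$. Together they form the required diffeomorphism. ∎

**Remark.** The hypothesis on the gluing was used only for the collars. So for arbitrary gluing homeomorphisms, the restriction of a homotopy equivalence to any piece is homotopic to a diffeomorphism onto a piece. This recovers [N1, Theorem 4] as well.

## References

[AF] C. S. Aravinda and F. T. Farrell, *Twisted doubles and nonpositive curvature*, Bull. Lond. Math. Soc. 41 (2009), 1053–1059.

[BJ] A. Borel and L. Ji, *Compactifications of Symmetric and Locally Symmetric Spaces*, Birkhäuser, 2006.

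[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[CP] H. Contreras Peruyero, *On the quasi-isometric rigidity of chambers and walls in cusp-decomposable manifolds*, arXiv:2010.03736.

[E] P. Eberlein, *Geometry of Nonpositively Curved Manifolds*, University of Chicago Press, 1996.

[FLS] R. Frigerio, J.-F. Lafont and A. Sisto, *Rigidity of high dimensional graph manifolds*, Astérisque 372 (2015); arXiv:1107.2019.

[GR] H. Garland and M. S. Raghunathan, *Fundamental domains for lattices in (R-)rank 1 semisimple Lie groups*, Ann. of Math. 92 (1970), 279–326.

[K] K. Kuzmin, *Quasi-isometric rigidity of cusp-decomposable manifolds*, arXiv:1704.06638.

[Ma] G. A. Margulis, *On the decomposition of discrete subgroups into amalgams*, Selecta Math. Soviet. 1 (1981), 197–213.

[Mo] G. D. Mostow, *Strong Rigidity of Locally Symmetric Spaces*, Ann. of Math. Studies 78, Princeton, 1973.

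[N1] T. T. Nguyễn Phan, *Smooth (non)rigidity of piecewise rank one locally symmetric manifolds*, arXiv:1105.5205.

[N2] T. T. Nguyễn Phan, *Smooth (non)rigidity of cusp-decomposable manifolds*, Comment. Math. Helv. 87 (2012); arXiv:0907.3755.

[N3] T. T. Nguyễn Phan, *Gluing locally symmetric manifolds: asphericity and rigidity*, arXiv:1108.4127.

[O] P. Ontaneda, *The double of a hyperbolic manifold and non-positively curved exotic PL structures*, Trans. Amer. Math. Soc. 355 (2003), 935–965.

[P] G. Prasad, *Strong rigidity of Q-rank 1 lattices*, Invent. Math. 21 (1973), 255–286.

[R] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[S] J.-P. Serre, *Trees*, Springer, 1980.
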